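\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\inv}{^{-1}}

\title{Atomic Hecke algebroids and the Green correspondence}
\author{Claude}
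\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use atomic double cosets to study modular representations of Hecke algebras. For every finite Coxeter group we prove a Green correspondence: the indecomposable modules with a given vertex and source are in bijection with the simple modules of an extended Hecke algebra built from atoms. We determine its parameters and its cocycle. For every Coxeter group we present the layers of the Hecke algebroid by atoms and relations, deforming Ko's presentation of the atomic nilCoxeter algebroid. This classifies the simple modules of the Hecke algebroid over any field in terms of those of extended Hecke algebras, with a dimension formula which in type $A$ is the character form of Steinberg's tensor product theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Core cosets and atoms}

Let $(W,S)$ be a Coxeter system with $S$ finite. We call $I\subset S$ \emph{finitary} if $W_I$ is finite, and then write $w_I$ for its longest element. We abbreviate $I\sqcup\{s\}$ to $Is$.

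\begin{defn}
For finitary $I,J$, the double coset $W_IgW_J$ is \emph{core} if $W_Ig=gW_J$. We identify a core coset with its shortest element and write $G(I,J)$ for the set of these elements. An \emph{atom} is a core coset of the form $w_Iw_{Is}$ with $Is$ finitary.
\end{defn}

The sets $G(I,J)$ form the groupoid $G$ of Brink and Howlett \cite{BH}. Ko \cite{Ko} proves a Matsumoto theorem for atoms and uses it to present the core part of the nilCoxeter algebroid. The same paper identifies the core cosets having a fixed left subset $I$ with the chambers of a Tits cone intersection \cite{IW}.

For $I=\emptyset$ this is ordinary Coxeter combinatorics, which enters representation theory through the Hecke algebra $H$. We construct Hecke algebras for the other subsets $I$ and show what they say about $H$.

\subsection{The Green correspondence}

Let $W$ be finite, and let $H$ be its Hecke algebra over an algebraically closed field $k$, with nonzero parameters $q_s$. An indecomposable module $M$ over a parabolic subalgebra $H_I$ is \emph{cuspidal} if it is not a summand of a module induced from $H_K$ for any $K\subsetneq I$. The groupoid $G$ permutes the cuspidal pairs $X=(I,M)$. Each indecomposable $H$-module has a \emph{source} $X$, unique up to $G$ (Lemma~\ref{lem.source}), and $I$ is called its \emph{vertex}.

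For a finite group, one finds the modules with a given source by passing to the normalizer of the vertex. For $H$ this step is not available, because $N_W(W_I)$ does not span a subalgebra in general. In type $A$, Du \cite{Du} passes instead to a parabolic subgroup containing the normalizer. This gives no reduction when the only such subgroup is $W$, as for $D_4$ in $E_8$, or for $S_m\times S_m$ in $S_{2m}$ with $m>1$. Atoms supply the missing algebra.

\begin{thm}[Section~\ref{s.green}]\label{thm.intro1}
Let $X=(I,M)$ be a cuspidal pair. Its stabilizer in $G(I,I)$ is a semidirect product $W(X)\rtimes\Gamma(X)$ with $W(X)$ a Coxeter group. There is an additive functor $\Br_X$ from $H$-modules to right modules over an algebra
\[E(X)\cong H(W(X),p)\rtimes k_\kappa\Gamma(X)\]
with the following properties.
\begin{enumerate}
\item $\Br_X$ is a bijection from the indecomposable $H$-modules with source $X$ to the indecomposable projective $E(X)$-modules, up to isomorphism.
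\item If $V$ has source $X$, then its multiplicity as a summand of any $H$-module $V'$ is the multiplicity of $\Br_X V$ as a summand of $\Br_XV'$.
\item The parameters $p$ are Laurent monomials in the $q_s$, given by \eqref{eq.param}. The cocycle $\kappa$ is given by \eqref{eq.kappa}. Its class is trivial if $W_I$ is irreducible or $\dim M=1$.
\end{enumerate}
\end{thm}

Thus all indecomposable $H$-modules, in every type and characteristic, are parametrized by a cuspidal pair $X$ up to $G$ together with a simple $E(X)$-module. The theorem does not classify the cuspidal modules, which can come in continuous families (Example~\ref{ex.S4}).

\subsection{An atomic presentation}

Now let $W$ be arbitrary and let $k$ be a commutative ring. We use the quadratic relation $(T_s-x_s)(T_s+y_s)=0$, and write $x_w,y_w$ for the products of the parameters along a reduced expression of $w$. The \emph{Hecke algebroid} $\cH$ has the finitary subsets as objects and a basis of double cosets (Section~\ref{s.hecke}). For $(x_s,y_s)=(q_s,1)$ it is the $q$-Schur algebra of type $W$, viewed as a category. For $x_s=y_s=0$ it is the nilCoxeter algebroid.

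Let $\cN_n$ be the ideal of $\cH$ generated by the objects of cardinality less than $n$. Let $\pi_I$ be the Poincar\'e polynomial of $W_I$, and let $\fa_I\subset k$ be the ideal generated by the polynomials $\pi_I/\pi_K$ with $K\subsetneq I$.

\begin{thm}[Section~\ref{s.pres}]\label{thm.intro2}
Let $\mathbf I$ be the class of subsets conjugate to a finitary subset $I$, and let $n=|I|$. The full subcategory $A_{\mathbf I}$ of $\cH/\cN_n$ on $\mathbf I$ is free over $k/\fa_I$, with a basis $\{t_g\}$ indexed by core cosets. It is presented over $k/\fa_I$ by the atoms $t_a$, the atomic braid relations, and, for each atom $a\in G(J,J')$, the relation
\begin{equation}\label{eq.quad}
(t_a-x_a)(t_a+y_a)=0\ \text{ if }J=J',\qquad t_at_{a\inv}=x_ay_a\ \text{ if }J\neq J'.
\end{equation}
\end{thm}

At $x_s=y_s=0$ every $\fa_I$ vanishes and we recover the presentation in \cite[Section 6]{Ko}. Over a field with generic parameters only $I=\emptyset$ survives. The other layers appear at special parameters, such as roots of unity.

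\subsection{Simple modules}

Let $k$ be any field, with $x_s=q_s\neq0$ and $y_s=1$. We call $I$ \emph{cuspidal} if $\fa_I=0$.

\begin{thm}[Section~\ref{s.simple}]\label{thm.intro3}
Let $I$ be cuspidal, with class $\mathbf I$. Then
\[A_{\mathbf I}(I,I)\cong H(W(I),p)\rtimes k\Gamma(I),\]
where $G(I,I)=W(I)\rtimes\Gamma(I)$, the group $W(I)$ is a Coxeter group, and each parameter is $q_a$ for an atom $a$. The simple $\cH$-modules $L$ correspond bijectively to the pairs consisting of a class of cuspidal subsets $I$ and a simple $A_{\mathbf I}(I,I)$-module $D=L(I)$. For every finitary $J$ we have
\begin{equation}\label{eq.char}
L(J)\cong\bigoplus_K\Big(\sum_{g\in G(K,K)\cap W_J}t_g\Big)L(K).
\end{equation}
Here $K$ runs over the subsets of $J$ lying in $\mathbf I$, up to $W_J$-conjugacy, and $L(K)$ is the transport of $D$ along any element of $G(K,I)$.
\end{thm}

\begin{ex}
Let $W$ be of type $\widetilde A_2$, let $q=-1$, and let $k$ be algebraically closed. The three singletons in $S$ are cuspidal and conjugate. They are joined by six atoms, with no braid relations, so $A_{\mathbf I}(I,I)=k[z^{\pm1}]$. We obtain a family of simple modules indexed by $k^\times$. Each vanishes at $\emptyset$ and is one-dimensional at the other six finitary subsets.
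\end{ex}

\subsection{Earlier work}

Vertices for Hecke algebras go back to Jones \cite{Jo} and Du \cite{Du}; see \cite{DD,Wh} for further results in type $A$. We know of no Green correspondence in other types. Theorem~\ref{thm.intro1} is modelled on the Puig correspondence and the Burry--Carlson--Puig theorem for finite groups \cite{Th}. Sections~\ref{s.pres} and~\ref{s.simple} follow the pattern of the Brauer construction \cite{Br} and of the classification of simple Mackey functors \cite{TW}.

Algebras of the shape $H(W',p)\rtimes k_\kappa\Gamma$ were found by Howlett and Lehrer \cite{HL} for finite groups of Lie type, and by Geck, Hiss and Malle \cite{GHM2} in non-defining characteristic. Section~\ref{s.thick} adapts their argument, using Dyer's reflection cocycles \cite{Dy}. The condition $\fa_I=0$ is the generic form of the cuspidality criterion for the modular Steinberg character in \cite{GHM1}.

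The closest result is due to Losev and Shelley-Abrahamson \cite{LS}. For finite $W$ over $\mathbb C$, they attach such an algebra to each finite-dimensional simple module of a parabolic rational Cherednik algebra. For finite $W$ over $\mathbb C$, the parametrization in Theorem~\ref{thm.intro3} should also follow from their work. Theorem~\ref{thm.intro1} covers all $H$-modules in all characteristics, and Theorems~\ref{thm.intro2} and~\ref{thm.intro3} cover infinite $W$. For $q$-Schur algebras of general finite and affine type see \cite{LW,CLW}. Their simple modules at special parameters were studied in affine type $A$ in \cite{Fu} and in type $B$ in \cite{MW}.

\subsection*{Organization of the paper}

Sections~\ref{s.core} and~\ref{s.hecke} set up core cosets, walls and the Hecke algebroid. Section~\ref{s.thick} proves a structure theorem which serves both Theorem~\ref{thm.intro1} and Theorem~\ref{thm.intro3}. Sections~\ref{s.pres}, \ref{s.simple} and~\ref{s.green} prove Theorems~\ref{thm.intro2}, \ref{thm.intro3} and~\ref{thm.intro1}, in that order.

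\part{Preliminaries}

\section{Core cosets and walls}\label{s.core}

\subsection{Double cosets}

We write $g.h$ for $gh$ when $\ell(gh)=\ell(g)+\ell(h)$, and call such a product \emph{reduced}. Let $\Phi$ be the root system in the geometric representation, and let $\Pi_I$ be the set of simple roots indexed by $I$. Then $\Phi_I=\Phi\cap\mathbb R\Pi_I$ is the root system of $W_I$.

An $(I,J)$-coset $p\in W_I\backslash W/W_J$, with $I,J$ finitary, has a shortest element $\mi p$ and a longest element $\ma p$. Its redundancies
\[\LR(p)=I\cap\mi pJ\mi p\inv,\qquad \RR(p)=\mi p\inv I\mi p\cap J\]
have the same cardinality. Put $K=\LR(p)$. By \cite[Lemma 2.12]{EK}, each element of $p$ is uniquely of the form
\begin{equation}\label{eq.howlett}
u.\mi p.v,\qquad u\in W_I\text{ shortest in }uW_K,\quad v\in W_J.
\end{equation}
In particular $\ma p=(w_Iw_K).\mi p.w_J$, and $K=I$ if and only if $p=\mi pW_J$. The coset is core if and only if $K=I$ and $|I|=|J|$. It follows that
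\[G(I,J)=\{g\in W\mid g\Pi_J=\Pi_I\}.\]
We call $I$ and $J$ \emph{conjugate} if this set is nonempty.

\subsection{Atoms}

Let $K=Is$ be finitary and put $J=w_KIw_K$. The atom $a=w_Iw_K=w_Kw_J$ lies in $G(I,J)$, and $a\inv\in G(J,I)$ is again an atom. If $I=J$, then $a^2=1$.

\begin{prop}\label{prop.atoms}
\begin{enumerate}
\item Every morphism of $G$ is a reduced product of atoms.
\item Any two such products for the same morphism are related by atomic braid relations. These equate the two reduced products of atoms for $w_Iw_{Ist}$, where $Ist$ is finitary.
\item If $g\in G(I,J)$ lies in $W_{Is}$, where $Is$ is finitary, then $g=1$ or $g=w_Iw_{Is}$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) see \cite{BH} or \cite[Section 3]{Ko}. Part (2) is \cite[Theorem 5.1]{Ko}. In (3), the factors of a reduced product for $g$ lie in $W_{Is}$, so consecutive factors would be mutually inverse. Hence there is at most one factor.
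\end{proof}

\subsection{Walls}

A \emph{wall} at $I$ is a subspace $U=\mathbb R\Pi_I+\mathbb R\alpha$ with $\alpha\in\Phi\setminus\Phi_I$. Dually, it is a hyperplane in the span of the Tits cone intersection; compare \cite{DG}. The sets $R(U)=(\Phi^+\cap U)\setminus\Phi_I$ partition $\Phi^+\setminus\Phi_I$.

Any two roots in $R(U)$ are positive multiples of each other modulo $\mathbb R\Pi_I$. So for $g\in G(I,J)$ the roots in $g\inv R(U)$ all have the same sign. Let $\cW(g)$ be the set of walls for which this sign is negative. The inversion set $\Phi^+\cap g\Phi^-$ is the disjoint union of the $R(U)$ with $U\in\cW(g)$. The usual formula for the inversion set of a product gives
\begin{equation}\label{eq.cocycle}
\cW(gh)=\cW(g)\mathbin{\triangle}g\cW(h),\qquad gh=g.h\iff\cW(g)\cap g\cW(h)=\emptyset,
\end{equation}
where $\triangle$ is symmetric difference. For an atom $a=w_Iw_K$ put $U_a=\mathbb R\Pi_K$. Then $\cW(a)=\{U_a\}$ and $aU_a=U_a=U_{a\inv}$.

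\begin{lem}\label{lem.parallel}
Let $b=w_Jw_K$ and $b'=w_{J'}w_{K'}$ be atoms. Let $h\in G(J,J')$ satisfy $hU_{b'}=U_b$ and $U_b\notin\cW(h)$. Then $hb'h\inv=b$.
\end{lem}
\begin{proof}
The element $h$ maps $\Phi^+_{J'}$ onto $\Phi_J^+$ and $R(U_{b'})$ onto $R(U_b)$. So it maps $\Phi^+_{K'}$ onto $\Phi^+_K$, and it conjugates $w_{J'},w_{K'}$ to $w_J,w_K$.
\end{proof}

\section{The Hecke algebroid}\label{s.hecke}

Let $Z$ be the polynomial ring over $\mathbb Z$ in variables $x_s,y_s$ which depend only on the conjugacy class of $s$. The Hecke algebra $H$ over $Z$ has a basis $\{T_w\}$, with $T_gT_h=T_{g.h}$ for reduced products and $(T_s-x_s)(T_s+y_s)=0$. For an $(I,J)$-coset $p$ put
\[T_p=\sum_{w\in p}\frac{y_{\ma p}}{y_w}T_w,\qquad c_I=T_{W_I},\qquad \pi_I=\sum_{w\in W_I}x_w\frac{y_{w_I}}{y_w}.\]
An element $h=\sum h_wT_w$ satisfies $T_sh=x_sh$ if and only if $h_w=y_sh_{sw}$ whenever $sw>w$. Hence $c_IH=\{h\mid T_sh=x_sh\text{ for all }s\in I\}$, and similarly on the right. So the $T_p$ form a basis of $c_IH\cap Hc_J$.

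\begin{defn}
The \emph{Hecke algebroid} $\cH$ has the finitary subsets as objects, and $\cH(I,J)=c_IH\cap Hc_J$ as the morphisms from $J$ to $I$. The composite of $f=f'c_J\in\cH(I,J)$ and $h\in\cH(J,K)$ is
\[f*h=f'h=fh/\pi_J.\]
Over a commutative $Z$-algebra $k$, we define $\cH$ by base change.
\end{defn}

This is a multiparameter form of the Schur algebroid of \cite{Wi}. The identity of $I$ is $c_I$. The anti-involution $T_w\mapsto T_{w\inv}$ gives each statement below a mirror image.

For $K\subset I$, write $[I,K]$ and $[K,I]$ for $c_I$ viewed in $\cH(I,K)$ and in $\cH(K,I)$. Summing over the shortest representatives $u$ of $W_I/W_K$, put
\[c_{I/K}=\sum_u\frac{y_{w_I}}{y_uy_{w_K}}T_u,\qquad \pi_{I/K}=\sum_ux_u\frac{y_{w_I}}{y_uy_{w_K}}=\frac{\pi_I}{\pi_K}.\]
Since $c_I=c_{I/K}c_K$, we have
\begin{equation}\label{eq.updown}
[I,K]*f=c_{I/K}f,\qquad [I,K]*[K,I]=\pi_{I/K}\cdot\mathrm{id}_I.
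\end{equation}
If $p$ is an $(I,J)$-coset and $K=\LR(p)$, then $p'=\mi pW_J$ is a $(K,J)$-coset. By \eqref{eq.howlett},
\begin{equation}\label{eq.factor}
T_p=c_{I/K}T_{\mi p}c_J=[I,K]*T_{p'}.
\end{equation}

For $g\in G(I,J)$ and $t\in J$ we have $T_gT_t=T_{gtg\inv}T_g$. The basis element of the core coset $g$ is $t_g=T_gc_J=c_IT_g$. Therefore
\begin{equation}\label{eq.reduced}
t_g*t_h=t_{gh}\quad\text{if }gh=g.h.
\end{equation}

\part{Atomic Hecke algebroids}

\section{Thick and thin atoms}\label{s.thick}

Let $k$ be a field. Let $\cX$ be a \emph{$G$-set}: a disjoint union of sets $\cX_I$, with bijections $g:\cX_J\to\cX_I$ for $g\in G(I,J)$ which respect multiplication. For $X\in\cX_I$ and $Y\in\cX_J$, put
\[G(X,Y)=\{g\in G(I,J)\mid gY=X\}.\]
An atom in $G(X,X)$ is called a \emph{loop} at $X$. The walls at $X$ are the walls at $I$.

\begin{defn}\label{def.atomic}
An \emph{atomic Hecke algebroid} is a $k$-linear category $E$ with object set $\cX$, together with decompositions into lines
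\[E(X,Y)=\bigoplus_{g\in G(X,Y)}E_g,\]
satisfying two conditions.
\begin{enumerate}
\item[(A1)] $E_1=k\cdot\mathrm{id}$, and $E_gE_h=E_{gh}$ if $gh=g.h$.
\item[(A2)] For an atom $a$, the line $E_aE_{a\inv}$ lies in $E_1\oplus E_a$ if $a$ is a loop, and in $E_1$ otherwise. Its projection to $E_1$ is nonzero.
\end{enumerate}
An atom $a$ is \emph{thin} if $E_aE_{a\inv}=E_1$, and \emph{thick} otherwise.
\end{defn}

A thick atom is a loop. By (A2) the nonzero elements of $E_a$ are invertible, so by (A1) the same holds for every $E_g$.

\begin{lem}\label{lem.thickwall}
Let $g\in G(X,Y)$ and $g'\in G(X,Y')$. Let $b$ be a thick loop at $Y$, and let $b'\in G(Y',Y'')$ be an atom. If $gU_b=g'U_{b'}$, then $b'$ is thick and $gbg\inv=g'b'g'^{-1}$.
\end{lem}
\begin{proof}
By \eqref{eq.cocycle}, one of the two elements $h=g\inv g'$ and $h=bg\inv g'$ has $U_b\notin\cW(h)$. Lemma~\ref{lem.parallel} gives $b'=h\inv bh$. This proves the last claim and shows that $b'$ is a loop at $Y'$.

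The products $b.h=h.b'$ are reduced, so $E_bE_h=E_hE_{b'}$. Conjugation by a nonzero element of $E_h$ therefore carries $E_{b'}$ to $E_b$. Hence $b'$ is thick.
\end{proof}

We call the walls $U=gU_b$ of the lemma \emph{thick}, and put $r_U=gbg\inv\in G(X,X)$. This is a well-defined involution fixing $U$, and $r_{hU}=hr_Uh\inv$. By the lemma, an atom is thick if and only if its wall is. Let $\cT(g)$ be the set of thick walls in $\cW(g)$. Then
\[\cT(gh)=\cT(g)\mathbin\triangle g\cT(h).\]

\begin{lem}\label{lem.thin}
If $\cT(g)\cap g\cT(h)=\emptyset$, then $E_gE_h=E_{gh}$.
\end{lem}
\begin{proof}
We use induction on $\ell(h)$. Write $h=h_1.b$ with $b$ an atom, and put $f=gh_1$. By induction $E_gE_h=E_fE_b$. If $fU_b\notin\cW(f)$, then $fb$ is reduced and we are done.

Suppose $fU_b\in\cW(f)$. The wall $fU_b$ lies in $g\cW(h)$ but not in $g\cW(h_1)$, so it lies in $\cW(g)$. By hypothesis it is not thick, so $b$ is thin. Now $f=(fb).b\inv$, whence $E_fE_b=E_{fb}E_{b\inv}E_b=E_{fb}$.
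\end{proof}

\begin{rem}\label{rem.moves}
The proof uses only two moves: multiplying along a reduced product, and cancelling a thin atom against its inverse. So a multiplication rule for spanning vectors of the lines holds for all $g,h$ as in the lemma, once it holds for these two moves.
\end{rem}

Fix $X$. Let $R$ be the set of involutions $r_U$ with $\cT(r_U)=\{U\}$, and put
\[W(X)=\langle R\rangle,\qquad \Gamma(X)=\{g\in G(X,X)\mid\cT(g)=\emptyset\}.\]

\begin{thm}\label{thm.structure}
\begin{enumerate}
\item $(W(X),R)$ is a Coxeter system, $\Gamma(X)$ normalizes $R$, and $G(X,X)=W(X)\rtimes\Gamma(X)$.
\item For $r\in R$ there is a unique $e_r\in E_r$ with $e_r^2=e_r+d_r$ for some $d_r\in k^\times$. The $e_r$ satisfy the braid relations of $W(X)$.
\item Choose nonzero $e_\gamma\in E_\gamma$ for $\gamma\in\Gamma(X)$. Then
\[e_\gamma e_{\gamma'}=\kappa(\gamma,\gamma')e_{\gamma\gamma'},\qquad e_\gamma e_re_\gamma\inv=e_{\gamma r\gamma\inv},\]
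where $\kappa$ is a $2$-cocycle with values in $k^\times$.
\item These relations present the algebra $E(X,X)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $f\in G(X,X)$ have $\cT(f)\ne\emptyset$. In a reduced product of atoms for $f$, let $b$ be the first thick factor. Then $f=g.b.h$ with $\cT(g)=\emptyset$. Put $U=gU_b$ and $r=r_U=gbg\inv$. The cocycle rule gives $\cT(r)=\{U\}$, so $r\in R$. As $U\in\cT(f)$, we have $|\cT(rf)|=|\cT(f)|-1$. By induction, $G(X,X)=W(X)\Gamma(X)$. The cocycle rule also shows that $\Gamma(X)$ is a subgroup normalizing $R$.

For $r\in R$ write $\cT(r)=\{U_r\}$. Let $w=r_1\cdots r_m$ be a shortest expression in $R$. The set $\cT(w)$ is the symmetric difference of the walls $r_1\cdots r_{i-1}U_{r_i}$. If two of them were equal, their involutions would be equal, and we could delete two letters. So they are distinct, and $m=|\cT(w)|$. In particular $W(X)\cap\Gamma(X)=1$.

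If $rw$ is not longer than $w$, then $U_r\in\cT(w)$, so $r=r_1\cdots r_i\cdots r_1$ for some $i$. This is the exchange condition, so $(W(X),R)$ is a Coxeter system \cite[IV.1.6]{Bou}.

(2) Taking $f=r$ in (1) shows that each $r\in R$ equals $gbg\inv$ with $b$ thick and $\cT(g)=\emptyset$. By Lemma~\ref{lem.thin}, $E_r$ is the conjugate of $E_b$ by a nonzero element of $E_g$. So a nonzero $e\in E_r$ satisfies $e^2=ze+d$ with $z,d\ne0$, and $e_r=e/z$ is the only possible choice.

Let $rr'$ have finite order $m\geq2$. Let $u=r'rr'\cdots$ have $m-1$ letters, and let $e_u$ be the corresponding product of the $e_r,e_{r'}$. We have $ru=ur''$ with $r''\in\{r,r'\}$, and both sides are reduced in $W(X)$. Lemma~\ref{lem.thin} gives $E_rE_u=E_uE_{r''}$. Hence $e_u\inv e_re_u$ lies in $E_{r''}$, and it equals $e_{r''}$ by uniqueness. This is the braid relation.

(3) The first relation follows from Lemma~\ref{lem.thin}. The second follows from that lemma and the uniqueness in (2).

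(4) The presented algebra is spanned by elements $e_we_\gamma$, with $w\in W(X)$ and $\gamma\in\Gamma(X)$. By Lemma~\ref{lem.thin} these map to a basis of $E(X,X)$.
\end{proof}

\begin{rem}\label{rem.param}
Suppose that a loop $b$ has a nonzero $t\in E_b$ with $(t-p)(t+1)=0$. This is automatic if $k$ is algebraically closed. We call $p$ the \emph{parameter} of $b$; it is determined up to inversion. The loop is thick if and only if $p\neq1$.

For $r=gbg\inv\in R$ we then have $d_r=p/(p-1)^2$. Choose between $p$ and $p\inv$ once for each conjugacy class in $G(X,X)$, and rescale $e_r$ by $p-1$. If all thick loops have parameters, Theorem~\ref{thm.structure} becomes
\[E(X,X)\cong H(W(X),p)\rtimes k_\kappa\Gamma(X),\]
where $H(W(X),p)$ is the Hecke algebra with relations $(T_r-p_r)(T_r+1)=0$.
\end{rem}

\section{The atomic presentation}\label{s.pres}

Let $k$ be any commutative $Z$-algebra. Recall that $\cN_n$ is spanned by the morphisms which factor through an object of cardinality less than $n$. The ideal $\fa_I=(\pi_{I/K}\mid K\subsetneq I)$ depends only on the conjugacy class of $I$.

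\begin{prop}\label{prop.basis}
Let $|I|=n$ and let $J$ be finitary. Then $(\cH/\cN_n)(I,J)$ is free over $k/\fa_I$, with basis $\{T_p\mid\LR(p)=I\}$. The other $T_p$ lie in $\cN_n$.
\end{prop}
\begin{proof}
If $\LR(p)\neq I$, then $T_p\in\cN_n$ by \eqref{eq.factor}. Also $\fa_I\cH(I,J)\subset\cN_n$ by \eqref{eq.updown}. It remains to show that if $\LR(p)=I$, then the coefficient of $T_p$ in any element of $\cN_n(I,J)$ lies in $\fa_I$.

If $|K'|<n$, every $(I,K')$-coset has left redundancy properly contained in $I$. So by \eqref{eq.factor}, $\cN_n(I,J)$ is spanned by the elements
\[[I,K]*T_r=c_{I/K}T_r,\]
where $K\subsetneq I$ and $r$ is a $(K,J)$-coset. Such an element is supported on $p=W_Ir$, so it is a multiple of $T_p$. If $\LR(p)=I$, then $p$ is a single coset of $W_J$. In that case $r=p$ as sets, and $c_{I/K}T_r=\pi_{I/K}T_p$.
\end{proof}

\begin{lem}\label{lem.sum}
Let $K$ be finitary, and let $I,J\subset K$ have cardinality $n$. Then
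\[[I,K]*[K,J]\equiv\sum_g\frac{y_{w_K}}{y_{gw_J}}\,t_g\pmod{\cN_n},\qquad
\pi_{K/J}\equiv\sum_gx_g\frac{y_{w_K}}{y_{gw_J}}\pmod{\fa_I},\]
where both sums run over $G(I,J)\cap W_K$.
\end{lem}
\begin{proof}
The composite is $c_K=\sum_p(y_{w_K}/y_{\ma p})T_p$, summed over the $(I,J)$-cosets in $W_K$. Proposition~\ref{prop.basis} gives the first congruence.

For the second, group the terms of $\pi_{K/J}$ according to their $(I,J)$-coset. By \eqref{eq.howlett}, the coset $p$ contributes $\pi_{I/\LR(p)}\,x_{\mi p}\,y_{w_K}/y_{\ma p}$. This lies in $\fa_I$ unless $p$ is core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intro2}]
The basis is given by Proposition~\ref{prop.basis}, and the braid relations follow from \eqref{eq.reduced}.

Let $a=w_Jw_K\in G(J,J')$ be an atom. By \eqref{eq.updown},
\[([J,K]*[K,J'])*([J',K]*[K,J])=\pi_{K/J'}\,[J,K]*[K,J].\]
We evaluate both sides using Lemma~\ref{lem.sum} and Proposition~\ref{prop.atoms}(3). If $J=J'$, the identity reads
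\[(t_a+y_a)^2=(x_a+y_a)(t_a+y_a).\]
If $J\ne J'$, it reads $t_at_{a\inv}=x_ay_a$. This proves \eqref{eq.quad}.

In the category defined by the presentation, Proposition~\ref{prop.atoms}(1) and (2) give a well-defined morphism $\tilde t_g$ for each $g$. Let $a$ be an atom composable with $g$. By \eqref{eq.cocycle}, either $ag=a.g$ or $g=a\inv.(ag)$. In the first case $\tilde t_a\tilde t_g=\tilde t_{ag}$. In the second, \eqref{eq.quad} expresses $\tilde t_a\tilde t_g$ through $\tilde t_{ag}$ and $\tilde t_g$. So the $\tilde t_g$ span, and they map to a basis of $A_{\mathbf I}$.
\end{proof}

\begin{rem}\label{rem.nonloop}
Let $J\neq J'$. Applying Lemma~\ref{lem.sum} to the pairs $(J,J')$ and $(J',J')$ gives $x_a\equiv\pi_{K/J'}\equiv y_a$ modulo $\fa_J$.
\end{rem}

\part{Representations}

\section{Simple modules of the Hecke algebroid}\label{s.simple}

Let $k$ be a field, with $x_s=q_s\neq0$ and $y_s=1$. An $\cH$-module is a $k$-linear functor $L$ to vector spaces, with no restriction on dimension.

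\begin{proof}[Proof of Theorem~\ref{thm.intro3}]
\emph{The algebra.} Let $I$ be cuspidal. By \eqref{eq.reduced} and Theorem~\ref{thm.intro2}, $A_{\mathbf I}$ is an atomic Hecke algebroid on $\cX=\mathbf I$, with $E_g=kt_g$. A loop $a$ has parameter $q_a$. Every thin atom has $q_a=1$, by Remarks~\ref{rem.param} and~\ref{rem.nonloop}, so $t_at_{a\inv}=1$. By Remark~\ref{rem.moves}, $t_\gamma t_{\gamma'}=t_{\gamma\gamma'}$ for $\gamma,\gamma'\in\Gamma(I)$. Theorem~\ref{thm.structure} now gives the stated description of $A_{\mathbf I}(I,I)$.

\emph{The classification.} For any linear category $\mathcal C$ and object $I$, the map $L\mapsto L(I)$ is a bijection from the simple $\mathcal C$-modules with $L(I)\ne0$ to the simple $\mathcal C(I,I)$-modules. The inverse sends $D$ to the unique simple quotient of $\mathcal C(-,I)\otimes_{\mathcal C(I,I)}D$.

Let $L$ be a simple $\cH$-module. Choose $I$ of minimal cardinality $n$ with $L(I)\neq0$. Then $\cN_n$ acts as zero on $L$, so $I$ is cuspidal by Proposition~\ref{prop.basis}. If $|J|=n$ and $L(J)\ne0$, then $(\cH/\cN_n)(I,J)\neq0$ by simplicity, so $J$ is conjugate to $I$. Conversely, every module over $\cH/\cN_n$ vanishes on objects of cardinality less than $n$. The general fact, applied to $\mathcal C=\cH/\cN_n$, gives the bijection. The $t_g$ are invertible, so they identify the spaces $L(K)$ for $K\in\mathbf I$.

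\emph{The formula.} Let $K$ run over all subsets of $J$ lying in $\mathbf I$. Consider
\[\bigoplus_KL(K)\xrightarrow{\ \iota\ }L(J)\xrightarrow{\ \rho\ }\bigoplus_KL(K),\]
with components $[J,K]$ and $[K,J]$.

By \eqref{eq.factor} and the mirror of Proposition~\ref{prop.basis}, $\cH(J,I)$ is spanned modulo $\cN_n$ by the morphisms $[J,K]*t_g$. As $L$ is generated by $L(I)$, the map $\iota$ is surjective. By the mirror argument, $\ker\rho$ is killed by $\cH(I,J)$. It therefore generates a proper submodule of $L$, so $\rho$ is injective.

For $g\in G(K,K')\cap W_J$ we have
\[[J,K]*t_g=q_g[J,K'],\qquad t_g*[K',J]=q_g[K,J].\]
So $\iota$ remains surjective, and $\rho$ injective, if we keep just one $K$ from each $W_J$-conjugacy class. Then $L(J)$ is isomorphic to the image of $\rho\iota$. By Lemma~\ref{lem.sum}, $\rho\iota$ is diagonal, with entries $\sum_{g\in G(K,K)\cap W_J}t_g$. This is \eqref{eq.char}.
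\end{proof}

\begin{ex}
Let $W=S_n$ and let $k$ have characteristic $\ell>0$. Let $e$ be minimal with $1+q+\dots+q^{e-1}=0$, and assume that it exists. The group $S_m$ with $m>1$ is cuspidal if and only if all $q$-binomial coefficients $\binom mj_q$ with $0<j<m$ vanish. This means $m=e\ell^i$ for some $i\geq0$.

So a cuspidal subset has $r$ blocks of size $1$ and $m_i$ blocks of size $e\ell^i$. The loop exchanging two blocks of size $m>1$ has parameter $q^{m^2}=1$. Hence
\[A_{\mathbf I}(I,I)\cong H_q(S_r)\otimes\bigotimes_ikS_{m_i}.\]
If $J$ corresponds to a composition $\mu$, the classes of $K$ in \eqref{eq.char} correspond to the decompositions $\mu=\nu+\sum_ie\ell^i\mu^{(i)}$ with $|\nu|=r$ and $|\mu^{(i)}|=m_i$. The operator is a tensor product of symmetrizers. Thus \eqref{eq.char} is the character form of the tensor product theorem of Steinberg and Lusztig.
\end{ex}

\begin{ex}
Let $W$ be of type $E_8$ over $\mathbb C$, with $q$ a primitive sixth root of unity. The subset $I$ of type $D_4$ is cuspidal, because $6$ divides a degree of $D_4$ but no degree of a proper parabolic subgroup of it. Its four atoms are loops, of lengths $8,8,1,1$, and they generate $W(F_4)$. So this layer of $\cH$ is the Hecke algebra of type $F_4$ with parameters $q^2,q^2,q,q$.
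\end{ex}

\section{The Green correspondence}\label{s.green}

In this section $W$ is finite, $k$ is algebraically closed, $x_s=q_s\neq0$ and $y_s=1$. All modules are finite-dimensional. We fix square roots $q_s^{1/2}$, constant on conjugacy classes.

\subsection{Sources}

For a pair $X=(I,M)$ put $\Ind X=H\otimes_{H_I}M$. For an $H_J$-module $N$ and $g\in G(I,J)$, let $gN$ be the $H_I$-module with the same underlying space, on which $T_{gtg\inv}$ acts as $T_t$. This makes the isomorphism classes of cuspidal pairs into a $G$-set $\cX$.

We use three standard facts; see \cite[Sections 8.1 and 9.1]{GP} for the first two.
\begin{enumerate}
\item[(M1)] \emph{Mackey formula.} We have $\Res_J\Ind X=\bigoplus_pH_p\otimes_{H_I}M$, where $p$ runs over the $(J,I)$-cosets and $H_p$ is spanned by the $T_w$ with $w\in p$. The summand for $p$ is induced from $H_{\LR(p)}$. If $p$ is core, this summand is $T_{\mi p}\otimes M\cong\mi pM$.
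\item[(M2)] Let $\pr:H\to H_I$ be the projection along the other $T_w$. For shortest representatives $d,d'$ of $W/W_I$ we have $\pr(T_{d\inv}T_{d'})=\delta_{d,d'}q_d$. Consequently, composing with $\pr:\Ind X\to M$ is a bijection $\Hom_H(V,\Ind X)\to\Hom_{H_I}(\Res_IV,M)$.
\item[(M3)] For $g\in G(I,J)$ the element $T_{g\inv}$ is invertible, and $T_{g\inv}T_{gtg\inv}=T_tT_{g\inv}$ for $t\in J$. So it gives isomorphisms $\Res_IV\cong g\Res_JV$ and $\Ind(J,N)\cong\Ind(I,gN)$.
\end{enumerate}

A cuspidal pair $X=(I,M)$ is a \emph{source} of an indecomposable $H$-module $V$ if $V$ is a summand of $\Ind X$ and $M$ is a summand of $\Res_IV$. The next lemma is Green's argument; compare \cite{Du}.

\begin{lem}\label{lem.source}
The sources of an indecomposable module form a single $G$-orbit.
\end{lem}
\begin{proof}
Choose $I$ minimal such that $V$ is a summand of a module induced from $H_I$. The counit $\Ind\Res_IV\to V$ splits, since it splits for induced modules. So $V$ is a summand of $\Ind(I,M)$ for some indecomposable summand $M$ of $\Res_IV$. By minimality $M$ is cuspidal.

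Let $(I,M)$ and $(J,N)$ be two sources. Then $N$ is a summand of some $H_p\otimes M$ in (M1). As $N$ is cuspidal, $\LR(p)=J$, so $|J|\le|I|$. By symmetry $|J|=|I|$. Hence $p$ is core and $N\cong\mi pM$. Conversely, the set of sources is $G$-stable by (M3).
\end{proof}

\subsection{The algebroid of cuspidal pairs}

For an $H$-linear map $f:\Ind X\to V$, let $f^\flat:M\to\Res_IV$ be its adjoint. For cuspidal $X$ put
\[\Br_XV=\Hom_H(\Ind X,V)\big/\{f\mid f^\flat\text{ is not split injective}\}.\]
This is an additive functor of $V$, because $\End_{H_I}(M)$ is local. Its dimension is the multiplicity of $M$ as a summand of $\Res_IV$.

Let $X=(I,M)$ and $Y=(J,N)$ be cuspidal pairs with $|I|=|J|$, and put
\[E(X,Y)=\Br_Y(\Ind X).\]
For $g\in G(X,Y)$ and an isomorphism $\varphi:gN\to M$, let $t(g,\varphi)\in E(X,Y)$ be the class of
\[\Ind Y\to\Ind X,\qquad h\otimes v\mapsto q_g^{-1/2}\,hT_{g\inv}\otimes\varphi(v).\]
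Let $E_g$ be the line it spans, which does not depend on $\varphi$.

\begin{prop}\label{prop.E}
Composition of $H$-linear maps induces maps $\Br_XV\times E(X,Y)\to\Br_YV$. They make $E$ an atomic Hecke algebroid on the cuspidal pairs with $|I|$ fixed. If $\cT(g)\cap g\cT(h)=\emptyset$, then
\begin{equation}\label{eq.tt}
t(g,\varphi)\,t(h,\psi)=t(gh,\varphi\psi).
\end{equation}
\end{prop}
\begin{proof}
Let $f:\Ind X\to V$ and $u:\Ind Y\to\Ind X$. If $u^\flat$ is not split injective, neither is $(fu)^\flat=fu^\flat$. We must show the same when $f^\flat$ is not split injective. By linearity, we may assume that $u^\flat$ lands in one summand $H_p\otimes M$ of (M1).

If $p$ is not core, then $\LR(p)\subsetneq J$. So $(fu)^\flat$ factors through a module induced from a proper parabolic subalgebra of $H_J$. As $N$ is cuspidal, it is not split injective. If $p$ is core, write $\mi p=g\inv$. Then
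\[(fu)^\flat=T_{g\inv}\circ f^\flat\circ\varphi\]
for some $H_I$-linear map $\varphi:gN\to M$. By (M3) this is not split injective either. So composition is well defined.

By (M1) and cuspidality, $E(X,Y)$ is the direct sum of the lines $E_g$ with $g\in G(X,Y)$. For reduced $gh$, equation \eqref{eq.tt} follows from $T_{h\inv}T_{g\inv}=T_{(gh)\inv}$. This gives (A1).

Let $a=w_Iw_K\in G(X,Y)$ be an atom. The product $t(a,\varphi)t(a\inv,\psi)$ is represented by
\[1\otimes m\mapsto q_a\inv T_aT_{a\inv}\otimes\varphi\psi(m).\]
Since $T_aT_{a\inv}\in H_K$, Proposition~\ref{prop.atoms}(3) shows that this product has components only in $E_1$ and, if $a$ is a loop, in $E_a$. By (M2) with $d=d'=a\inv$, its component in $E_1$ is $t(1,\varphi\psi)\neq0$. This proves (A2). It also proves \eqref{eq.tt} for a thin atom and its inverse, so Remark~\ref{rem.moves} gives the general case.
\end{proof}

Put $E(X)=E(X,X)$. Then $\Br_XV$ is a right $E(X)$-module, and Theorem~\ref{thm.structure} gives
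\[E(X)\cong H(W(X),p)\rtimes k_\kappa\Gamma(X).\]

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm.intro1}(1)]
The indecomposable summands of $\Ind X$, up to isomorphism, correspond to the conjugacy classes of primitive idempotents $\varepsilon$ of $\End_H(\Ind X)$. Write $\bar\varepsilon$ for the image of $\varepsilon$ in $E(X)$. Then
\[\Br_X(\varepsilon\Ind X)=\bar\varepsilon E(X).\]
So $\varepsilon\Ind X$ has source $X$ if and only if $\bar\varepsilon\ne0$. A surjection of finite-dimensional algebras induces a bijection from the classes of primitive idempotents outside its kernel to the classes of primitive idempotents of the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intro1}(2)]
Write $E=E(X)$. We first show that every $E$-linear map $E\to\Br_XV'$ or $\Br_XV'\to E$ is induced by an $H$-linear map. In the first direction this is the definition of $\Br_XV'$.

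For the second, let $\lambda:E\to k$ be the coefficient of the identity. The description of $E$ as an extended Hecke algebra with nonzero parameters shows that $\ker\lambda$ contains no nonzero right ideal. So $\beta\mapsto\lambda\beta$ embeds $\Hom_E(\Br_XV',E)$ in the dual space of $\Br_XV'$.

Every linear form on $\Br_XV'$ sends $f$ to the eigenvalue of $\chi f^\flat\in\End_{H_I}(M)$, for some $\chi\in\Hom_{H_I}(\Res_IV',M)$. By (M2), $\chi=\pr\circ\,\psi$ for some $H$-linear map $\psi:V'\to\Ind X$. The form is then $\lambda\circ\Br_X\psi$. Hence every $\beta$ is of the form $\Br_X\psi$.

Now $V$ is a summand of $\Ind X$. So all $E$-linear maps between $(\Br_XV)^{\oplus m}$ and $\Br_XV'$ lift as well. If the former is a summand of the latter, we obtain maps
\[V^{\oplus m}\to V'\to V^{\oplus m}\]
whose composite induces the identity under $\Br_X$. The kernel of $\End_H(V)\to\End_E(\Br_XV)$ is a proper ideal of a local ring. So this composite is invertible, and $V^{\oplus m}$ is a summand of $V'$. The converse follows from additivity.
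\end{proof}

\subsection{Parameters and cocycle}

The full twist $z_K=T_{w_K}^2$ is central in $H_K$, so it has a single eigenvalue $\omega_V$ on an indecomposable $H_K$-module $V$. By a theorem of Springer \cite[Theorem 9.2.2]{GP}, $z_K$ acts on each irreducible representation of the generic Hecke algebra by a monomial in the $q_s$. Specializing its minimal polynomial shows that $\omega_V$ is such a monomial.

\begin{prop}\label{prop.param}
Let $b=w_Jw_K$ be a loop at $Y=(J,N)$. Let $V$ be any indecomposable $H_K$-module such that $N$ is a summand of $\Res_JV$. Then the parameter of $b$ is, up to inversion,
\begin{equation}\label{eq.param}
p=\frac{\omega_V}{q_b\,\omega_N}.
\end{equation}
\end{prop}
\begin{proof}
The quadratic relation of $b$ is computed inside $H_K$, so we may assume $S=K$. Choose $\varphi$ so that $t=t(b,\varphi)$ satisfies $(t-p)(t+1)=0$. The component of $t^2$ in $E_1$ is then $p$. By the proof of Proposition~\ref{prop.E}, this component is also the eigenvalue of $\varphi^2$.

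From $T_{w_K}=T_bT_{w_J}=T_{w_J}T_b$ we get $T_b^2=z_Kz_J\inv$. So $t^2$ is represented by
\[1\otimes v\mapsto q_b\inv z_K\otimes z_J\inv\varphi^2(v).\]
In $E(Y)$ it therefore equals $p/(q_b\omega_N)$ times the class of multiplication by $z_K$. Hence $t^2$ acts on $\Br_YV\ne0$ with eigenvalue $p\,\omega_V/(q_b\omega_N)$. This eigenvalue must be $p^2$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intro1}(3)]
A module $V$ as in Proposition~\ref{prop.param} exists, because $N$ is a summand of $\Res_J(H_K\otimes_{H_J}N)$. This proves the claim on parameters.

For $\gamma\in\Gamma(X)$ choose an isomorphism $\varphi_\gamma:\gamma M\to M$, and take $e_\gamma=t(\gamma,\varphi_\gamma)$. By \eqref{eq.tt},
\begin{equation}\label{eq.kappa}
\kappa(\gamma,\gamma')=\text{the eigenvalue of }\varphi_\gamma\varphi_{\gamma'}\varphi_{\gamma\gamma'}\inv\in\End_{H_I}(M).
\end{equation}
If $\dim M=1$, we may take every $\varphi_\gamma$ to be the identity, so $\kappa=1$.

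In general, $\gamma M$ depends only on the permutation of $I$ induced by $\gamma$. So $\kappa$ can be chosen to be inflated from a group of automorphisms of the Coxeter diagram of $I$. If $W_I$ is irreducible, this group is a subgroup of $S_3$, and its second cohomology with values in $k^\times$ vanishes.
\end{proof}

\begin{ex}\label{ex.S4}
Let $W=S_4$, $k=\mathbb C$, $q=-1$ and $I=\{s_1,s_3\}$. Then $H_I=k[u,v]/(u^2,v^2)$, where $u=T_{s_1}+1$ and $v=T_{s_3}+1$. For $c\in k^\times$, the module $M_c=H_I/(v-cu)$ is cuspidal. The only atom $b=s_2s_1s_3s_2$ exchanges $M_c$ and $M_{1/c}$.

If $c^2\neq1$, then $E(X)=k$, and exactly one indecomposable $H$-module has source $(I,M_c)$. If $c=\pm1$, then $b$ is a loop. The eigenvalues of both full twists are even powers of $q$, and $q_b=q^4$. So $p=1$ by \eqref{eq.param}, and $E(X)$ is the group algebra of $\mathbb Z/2$. Exactly two indecomposable modules have this source.
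\end{ex}

\end{document}
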